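\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bJ}{\mathbf J}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sa}{\mathsf a}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The spherical spin glass in a critical field and the near-extreme eigenvalues of the GOE: exact laws in terms of Painlev\'e II}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the limiting distribution of the ground state energy of the spherical Sherrington--Kirkpatrick model in a magnetic field of critical strength $N^{-1/6}$. This one-parameter deformation of the GOE Tracy--Widom law was predicted by Fyodorov and Le Doussal, who left its form open. We express its density through a Lax pair for the Hastings--McLeod solution of Painlev\'e II. The same function gives the law of the free energy throughout the low temperature phase, the finite size scaling of the disorder averaged overlap distribution, and the law of the overlap of the top eigenvector with the spike at the critical point of the spiked GOE. These problems are reduced, by an exact identity valid for every Dyson index $\beta>0$, to the joint law of the largest eigenvalue and of one sum over the eigenvalues near it. We also obtain Painlev\'e II formulas for the first gap and the near-extreme density of states of the GOE.
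\end{abstract}

\section{Introduction}

The Tracy--Widom (TW) distributions \cite{TW94,TW96} describe the largest eigenvalue of a large random matrix in terms of a single special function, the Hastings--McLeod solution of Painlev\'e II. Many observables, however, also depend on the eigenvalues just below the largest one. The standard example is the spherical Sherrington--Kirkpatrick (SK) model \cite{KTJ}, whose couplings form a matrix from the Gaussian orthogonal ensemble (GOE). Its low temperature free energy has TW fluctuations \cite{BL}, but its overlap distribution \cite{MG,LSo}, its dynamics \cite{FPS} and its response to a weak field \cite{FLD} involve all the near-extreme eigenvalues.

For the unitary ensemble (GUE), the first gap and the density of states seen from the maximum have Painlev\'e representations \cite{WBF,PS14}. The derivation in \cite{PS14} uses the orthogonal polynomials of Nadal and Majumdar \cite{NM}. Mays, Ponsaing and Schehr \cite{MPS} constructed the corresponding skew-orthogonal polynomials and recovered the TW laws for the orthogonal and symplectic ensembles. Their purpose was to prepare a Painlev\'e description of the near-extreme statistics of the GOE, and through it of the spherical SK model. To our knowledge no such description has appeared. The marginal law of each GOE edge eigenvalue is known \cite{Dieng}, while the gap and the density of states were studied by heuristic and numerical methods \cite{PS15}.

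On the spin glass side, a precise question was raised by Fyodorov and Le Doussal \cite{FLD}. They found that the energy landscape becomes trivial when the field is of order $N^{-1/6}$, and predicted that the ground state energy then follows a new family of laws extending the TW law. They could determine only a far tail of these laws (see also \cite{DZ}). Kivimae \cite{Kiv} proved that the limit exists, and identified it as the value of a variational problem for the stochastic Airy operator. At positive temperature, Landon and Sosoe \cite{LSf} and Baik, Collins-Woodfin, Le Doussal and Wu \cite{BCLW} described it through an implicit equation involving the whole GOE edge process and infinitely many Gaussian variables. The fluctuations of the overlap \cite{LSo,BCLW}, and of the top eigenvector of a critically spiked matrix \cite{BW,BWZ}, have similar descriptions. In each case the limit is a functional of an infinite random object, and no formula for its distribution is given.

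In this paper we compute these distributions, as well as the first gap and the near-extreme density of states of the GOE.

\section{Summary of main results}\label{s:results}

Let $\bJ$ be an $N\times N$ GOE matrix with density proportional to $e^{-N\Tr\bJ^2/4}$. We denote its eigenvalues by $\lambda_1>\dots>\lambda_N$, and the squared first coordinates of its unit eigenvectors by $p_1,\dots,p_N$. The energy per spin in a field $h\geq0$, and the ground state energy, are (up to the usual change of sign)
\begin{equation}\label{e:H}
\mathcal H(\sigma)=\tfrac12\langle\sigma,\bJ\sigma\rangle+h\sigma_1,\qquad E_N(h)=\max_{|\sigma|=1}\mathcal H(\sigma).
\end{equation}
The direction of the field is irrelevant by rotation invariance. The Gibbs measure at temperature $T$ has density $e^{N\mathcal H/T}/Z_N$ with respect to the uniform measure on the unit sphere.

Let $q$ be the Hastings--McLeod solution of $q''=xq+2q^3$, with $q\sim\Ai$ at $+\infty$. Put $\cR(x)=\int_x^\infty q^2=q'^2-xq^2-q^4$. The TW distribution functions are
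\[
F_2(x)=e^{-\int_x^\infty\cR},\qquad F_1(x)=\sqrt{F_2(x)}\,e^{-\frac12\int_x^\infty q}.
\]
For $|\arg z|\leq\pi/4$ let $\chi(x,z)$ be the solution of
\begin{equation}\label{e:chi}
4\chi''=\big(x+z^2+2zq(x)+3q(x)^2\big)\chi
\end{equation}
that tends to $0$ as $x\to-\infty$, normalized by $\chi\sim\sqrt{2\pi}\,(x+z^2)^{-1/4}e^{(x+z^2)^{3/2}/3}$ as $x\to+\infty$. Primes denote derivatives in $x$, and the existence of $\chi$ is part of Proposition \ref{p:chi}. Our basic function is
\begin{equation}\label{e:Phi}
\Phi(x,v)=\frac{\sqrt{F_2(x)}}{4\pi i}\int_{\mathcal C}e^{v^3/6-(x+z^2)v/2}\,\Big[2q\chi'+(z\cR-q')\chi\Big]\,z\,dz ,
\end{equation}
where $\mathcal C$ is the curve $\Re z^2=1$, $\Re z>0$, oriented upwards. We write $\Phi_v$ and $\Phi_{vv}$ for its derivatives in the second argument. Our main result answers the question of \cite{FLD}.

\begin{theorem}\label{t:field}
Suppose that $N^{1/3}h_N^2\to\kappa\in(0,\infty)$. Then $N^{2/3}\big(2E_N(h_N)-2-h_N^2\big)$ converges in law to a random variable $\cE_\kappa$ with density
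\begin{equation}\label{e:main}
\rho_\kappa(t)=\sqrt{\frac{2\kappa}{\pi}}\;e^{\kappa t/2+\kappa^3/3}\int_{-\infty}^\infty e^{-\kappa v^2/2}\,\Phi_v\big(t+\kappa^2-\kappa v,\,v\big)\,dv .
\end{equation}
\end{theorem}

Combined with the expansion proved in \cite{LSf}, this also gives the free energy at every temperature $T<1$: its limit law is that of $\cE_{\kappa/(1-T)}$, up to centering and scale (Section \ref{s:free}).

The function $\Phi$ has a direct meaning in terms of near-extreme eigenvalues. Define
\begin{equation}\label{e:XW}
S=\frac1{1-p_1}\sum_{i=2}^N\frac{p_i}{\lambda_1-\lambda_i},\qquad X_N=N^{2/3}(\lambda_1-2),\qquad W_N=N^{1/3}(S-1).
\end{equation}

\begin{theorem}\label{t:overlap}
(i) The pair $(X_N,W_N)$ converges in law to a pair $(X,W)$ with density $\Phi_{vv}(x,v)$.

(ii) Let $h=0$ and $0<T<1$, and let $\sigma,\sigma'$ be independent samples from the Gibbs measure. Under the joint law of $(\bJ,\sigma,\sigma')$, the variable $N^{1/3}\big(1-T-|\langle\sigma,\sigma'\rangle|\big)/T$ converges in law to $W$, which has density $\int_\R\Phi_{vv}(x,v)\,dx$.
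\end{theorem}

Next let $\sa_1>\sa_2>\cdots$ be the limit in law of the points $N^{2/3}(\lambda_i-2)$. Let $f(s,r)$ be the solution of
\begin{equation}\label{e:f}
\partial_s^2f=\big(s+r+2q(s)^2\big)f,\qquad f(s,r)\sim\Ai(s+r)\quad(s\to+\infty),
\end{equation}
which is, up to normalization, the function used for the GUE in \cite{PS14}. Set
\begin{align}
g(s,r)&=1-\int_s^\infty f(t,r)\,e^{-\int_t^\infty q}\,dt,\label{e:g}\\
\mathcal J(s,r)&=\frac{F_1(s)}2\Big(f(s,r)+\int_s^\infty q(t)f(t,r)\,dt\Big),\notag\\
\mathcal D(s,r)&=F_1(s)\bigg[\int_s^\infty f(t,-r)^2dt+\frac{g(s,-r)}{2g(s,0)}\Big(f(s,-r)-\int_s^\infty q(t)f(t,-r)\,dt\Big)\bigg].\notag
\end{align}

\begin{theorem}\label{t:gap}
For $r>0$, the joint density of $(\sa_1,\sa_2)$ at $(s+r,s)$ is $(\partial_s-\partial_r)\mathcal J(s,r)$. The density of the first gap $\sa_1-\sa_2$, and the mean density of the points $\{\sa_1-\sa_i\}_{i\geq2}$, are
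\[
p_{\rm gap}(r)=\int_\R(\partial_s-\partial_r)\mathcal J(s,r)\,ds,\qquad
\rho_{\rm edge}(r)=\int_\R(\partial_s+\partial_r)\mathcal D(s,r)\,ds .
\]
\end{theorem}

Theorems \ref{t:field} and \ref{t:overlap} rest on a reduction that holds for every Dyson index $\beta>0$. Put $a=\beta/2$, and let $\bJ$ now be the tridiagonal matrix of Dumitriu and Edelman \cite{DE}. Up to symmetry its entries are independent. The diagonal ones are centered Gaussians of variance $1/(aN)$, and $\sqrt{\beta N}J_{j,j+1}$ is a chi variable with $\beta(N-j)$ degrees of freedom. We keep the definitions \eqref{e:H} and \eqref{e:XW}. For $\beta=1$ their laws are unchanged, since a GOE matrix can be brought to this form by a rotation fixing the first basis vector $e_1$.

For $\theta>0$ let $\lambda^\theta,p^\theta,S^\theta$ be the values of $\lambda_1,p_1,S$ for the spiked matrix $\bJ+\theta e_1e_1^T$. In the critical window $\theta=1-wN^{-1/3}$ we put
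\[
X_N^w=N^{2/3}(\lambda^\theta-2),\qquad U_N^w=N^{1/3}p^\theta .
\]
Let $F(x,w)$ be the limiting distribution function of $X_N^w$, constructed by Bloemendal and Vir\'ag \cite{BV}. Finally define
\begin{equation}\label{e:omega}
V(x,w)=a\Big(xw-\frac{w^3}3\Big),\qquad \omega(x,w,u)=\frac{a^a}{\Gamma(a)}\,u^{a-1}e^{V(x,w+u)-V(x,w)} .
\end{equation}
For any real $\gamma$, the symbol $y_+^\gamma$ means $y^\gamma$ if $y>0$ and $0$ otherwise.

\begin{theorem}\label{t:beta}
Let $\beta>0$, and let $\phi$ denote a continuous test function of compact support.

(i) The pair $(X_N,W_N)$ converges in law to a pair $(X,W)$ with values in $\R^2$. Its law is obtained from $F$ by inverting the Abel transform
\begin{equation}\label{e:abel}
\int_\R\phi(x)e^{V(x,w)}F(dx,w)=\frac{a^a}{\Gamma(a)}\int_w^\infty(v-w)^{a-1}\,\E\big[\phi(X)e^{V(X,v)}(v-W)_+^\beta\big]\,dv .
\end{equation}

(ii) For $w\in\R$, the pair $(X_N^w,U_N^w)$ converges in law to a pair $(X^w,U^w)$ with
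\begin{equation}\label{e:bbp}
\E\,\phi(X^w,U^w)=\int_0^\infty\E\big[\phi(X,u)\,\omega(X,w,u)\,(w+u-W)_+^\beta\big]\,du .
\end{equation}

(iii) If $N^{1/3}h_N^2\to\kappa\in(0,\infty)$, then $N^{2/3}(2E_N(h_N)-2-h_N^2)$ converges in law to a variable $\cE_\kappa$ with
\begin{equation}\label{e:fieldbeta}
\E\,\phi(\cE_\kappa)=2\kappa\int_\R\E\big[\phi(X+\kappa w)\,\omega(X,w,\kappa)\,(w+\kappa-W)_+^{\beta-1}\big]\,dw .
\end{equation}
\end{theorem}

The existence of the limit in (iii) is due to \cite{Kiv}, and limits of $U_N^w$ are studied in \cite{BW,BWZ}. What we add is the computation of the laws, and our proofs do not use those works. For the critically spiked GOE, (ii) and Theorem \ref{t:overlap} show that the top eigenvalue and the squared overlap of its eigenvector with the spike have limiting joint density
\[
(2\pi u)^{-1/2}\,e^{V(x,w+u)-V(x,w)}\,\Phi(x,w+u),\qquad x\in\R,\ u>0 .
\]
For $\beta=2,4$ the transform \eqref{e:abel} is inverted by one or two ordinary derivatives, and $F$ is known in terms of Painlev\'e II \cite{Baik,BV}. Theorem \ref{t:beta} is therefore explicit in these cases too.

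Section \ref{s:finite} contains the identity at finite $N$, and Section \ref{s:limit} its asymptotic analysis, which proves Theorem \ref{t:beta}. In Section \ref{s:painleve} we solve \eqref{e:abel} for $\beta=1$ and obtain Theorems \ref{t:field} and \ref{t:overlap}(i). Positive temperatures are treated in Section \ref{s:temp}, and Theorem \ref{t:gap} is proved in Section \ref{s:gap}. We conclude in Section \ref{s:concl}. Estimates on $\chi$ and on Airy integrals are proved in the Appendices.

\section{An exact identity at finite $N$}\label{s:finite}

We use two facts from \cite{DE}. The eigenvalues of $\bJ$ have density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_ie^{-aN\lambda_i^2/2}$. The vector $(p_i)$ is independent of them and has the Dirichlet$(a,\dots,a)$ law. In particular $p_1$ has density
\[
B_N(p)=\frac{\Gamma(aN)}{\Gamma(a)\Gamma(aN-a)}\,p^{a-1}(1-p)^{aN-a-1},\qquad 0<p<1 .
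\]

\subsection{The spiked matrix}

Once the weight $p$ of the top eigenvector is fixed, a spike $\theta$ acts on the rest of the spectrum as a spike $\theta(1-p)$. This observation was used for large deviations in \cite{BG}. Here we remove the second spike exactly.

\begin{proposition}\label{p:finite}
Let $\theta>0$, let $\phi\geq0$ be measurable, and write $\eta=\theta(1-p)$. Then
\begin{equation}\label{e:finite}
\E\,\phi(\lambda^\theta,p^\theta,S^\theta)=\int_0^1B_N(p)\,\E\Big[\phi\Big(\lambda_1,p,\frac S{1-\eta S}\Big)\,M\,(1-\eta S)_+^\beta\Big]dp ,
\end{equation}
where $M=\exp\big(aN[\lambda_1(\theta-\eta)-(\theta^2-\eta^2)/2]\big)$.
\end{proposition}

\begin{proof}
A Jacobi matrix with positive off-diagonal entries is determined by its eigenvalues and weights. Let $\bJ'$ be the one of size $N-1$ with eigenvalues $\lambda_2,\dots,\lambda_N$ and weights $p_i/(1-p_1)$. Then
\[
S=\langle e_1,(\lambda_1-\bJ')^{-1}e_1\rangle,\qquad J_{11}=p_1\lambda_1+(1-p_1)J'_{11}.
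\]
By the two facts above, $p_1$ is independent of $(\lambda_1,\bJ')$, and this pair has law
\begin{equation}\label{e:pair}
C\,e^{-aN\lambda_1^2/2}\det(\lambda_1-\bJ')^\beta\,\mathbf 1(\bJ'<\lambda_1)\;d\lambda_1\,\Pi(d\bJ') .
\end{equation}
Here $\Pi$ is the law of the tridiagonal model of size $N-1$ multiplied by $\sqrt{(N-1)/N}$. Under $\Pi$, the entry $J'_{11}$ is a centered Gaussian of variance $1/(aN)$, independent of the others.

Adding $\theta$ to $J_{11}$ multiplies the law of $\bJ$ by
\[
e^{aN(\theta J_{11}-\theta^2/2)}=M\,e^{aN(\eta J'_{11}-\eta^2/2)},\qquad\eta=\theta(1-p_1).
\]
For fixed $\lambda_1$ and $p_1$, multiplying $\Pi$ by the last exponential amounts to replacing $\bJ'$ by $\bJ'+\eta e_1e_1^T$ in the rest of the integrand. This multiplies the determinant in \eqref{e:pair} by $1-\eta S$, changes the indicator to $\mathbf 1(\bJ'<\lambda_1)\mathbf 1(\eta S<1)$, and changes $S$ to $S/(1-\eta S)$. The law \eqref{e:pair} reappears, and we obtain \eqref{e:finite}.
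\end{proof}

\subsection{The ground state in a field}

Perturbation theory gives $d\lambda^\theta/d\theta=p^\theta$ and $dp^\theta/d\theta=2p^\theta(1-p^\theta)S^\theta>0$. Hence
\begin{equation}\label{e:jac}
\frac d{d\theta}\big(\theta^2p^\theta\big)=2\theta p^\theta\big(1+\theta(1-p^\theta)S^\theta\big),
\end{equation}
and $\theta\mapsto\theta^2p^\theta$ is an increasing diffeomorphism of $(0,\infty)$. For $h>0$ let $\theta_h$ solve $\theta^2p^\theta=h^2$. The inequality $2h\sigma_1\leq\theta\sigma_1^2+h^2/\theta$ is an equality when $\theta=\theta_h$ and $\sigma$ is the top eigenvector of the spiked matrix, with $\sigma_1>0$. This gives the familiar duality
\begin{equation}\label{e:dual}
2E_N(h)=\min_{\theta>0}\Big(\lambda^\theta+\frac{h^2}\theta\Big)=\lambda^{\theta_h}+\frac{h^2}{\theta_h}.
\end{equation}

\begin{proposition}\label{p:field}
For almost every $h>0$ and all measurable $\phi\geq0$,
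\begin{equation}\label{e:finitefield}
\E\,\phi(\lambda^{\theta_h},\theta_h)=\int_h^\infty\frac{2p}\theta\,B_N(p)\,\E\big[\phi(\lambda_1,\theta)\,M\,(1-\eta S)_+^{\beta-1}\big]\,d\theta,\qquad p=\frac{h^2}{\theta^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\psi\geq0$ be measurable. By \eqref{e:jac},
\[
\int_0^\infty\psi(h^2)\,\phi(\lambda^{\theta_h},\theta_h)\,d(h^2)=\int_0^\infty\psi(\theta^2p^\theta)\,\phi(\lambda^\theta,\theta)\,2\theta p^\theta\big(1+\theta(1-p^\theta)S^\theta\big)\,d\theta .
\]
Take expectations and apply \eqref{e:finite}. The last factor becomes $1+\eta S/(1-\eta S)=(1-\eta S)^{-1}$. The substitution $p=h^2/\theta^2$ then gives \eqref{e:finitefield} integrated against $\psi(h^2)\,d(h^2)$. A countable family of functions $\phi$ determines both measures, so the exceptional set of $h$ can be chosen independent of $\phi$.
\end{proof}

\section{Asymptotic analysis for large $N$}\label{s:limit}

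We use the following results of \cite[Theorems 1.5 and 1.7]{BV}.
\begin{itemize}
\item[(B1)] $X_N^w$ converges in law to $F(\cdot,w)$, and $X_N$ converges in law to $\lim_{w\to\infty}F(\cdot,w)$.
\item[(B2)] $F(\cdot,w)$ is the law of $-\inf\big\{\int_0^\infty(\psi'^2+x\psi^2)\,dx+w\psi(0)^2+\frac2{\sqrt\beta}\int_0^\infty\psi^2db\big\}$, where $b$ is a Brownian motion and the infimum is over $\|\psi\|_2=1$.
\item[(B3)] The diffusion $dY_x=\frac2{\sqrt\beta}db_x+(x-Y_x^2)dx$ almost surely either explodes to $-\infty$ in finite time or satisfies $Y_x\sim\sqrt x$. If it starts from $w$ at time $x$, the second event has probability $F(x,w)$.
\end{itemize}
For $w<0$, the function $\psi=\sqrt{2|w|}\,e^{wx}$ gives the functional in (B2) a Gaussian value of mean $-w^2+1/(2|w|)$ and variance $4|w|/\beta$. Therefore
\begin{equation}\label{e:tail}
F(w^2/2,w)\leq e^{-c|w|^3},\qquad w\leq-2 .
\end{equation}

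\subsection{Proof of Theorem \ref{t:beta}(i) and (ii)}

Put $\eps=N^{-1/3}$, $\theta=1-\eps w$, $p=\eps u$ and $\lambda_1=2+\eps^2x$. Let $\omega_N(x,w,u)=\eps^{1+\beta}B_N(p)M$ for $p<1$, and $\omega_N=0$ otherwise. We have the exact relation
\[
N\Big[\lambda_1(\theta-\eta)-\frac{\theta^2-\eta^2}2-p-\frac{p^2}2-\frac{p^3}3\Big]=u(\theta x-w^2)-\frac{1+\theta}2\,wu^2-\frac{u^3}3 .
\]
Also $\log(1-p)\leq-p-p^2/2-p^3/3$, with error $O(p^4)$ near $0$, and $\Gamma(aN)/\Gamma(aN-a)\sim(aN)^a$. It follows that $\omega_N/\omega\to1$ uniformly for bounded $x,w,u$, and that $\omega_N\leq Cu^{a-1}e^{-cu^3}$ for bounded $x,w$ and all $u>0$. Since $1-\eta S=\eps(w+\theta u-\eta W_N)$, Proposition \ref{p:finite} reads
\begin{equation}\label{e:scaled}
\E\,\phi(X_N^w,U_N^w)=\E\int_0^\infty\phi(X_N,u)\,\omega_N(X_N,w,u)\,(w+\theta u-\eta W_N)_+^\beta\,du .
\end{equation}

\emph{Uniform integrability.} Fix $L$, and take $w\leq-2$ with $w^2\geq2L$. Apply \eqref{e:scaled} to $\phi=\mathbf 1(|x|\leq L)$, and on the right keep only $u\leq w^{-2}$ and $W_N\leq4w$. In this range, for large $N$, we have $\omega_N\geq c_Lu^{a-1}$ and $w+\theta u-\eta W_N\geq|W_N|/4$. By (B1) and \eqref{e:tail},
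\begin{equation}\label{e:UI}
\limsup_{N\to\infty}\E\big[|W_N|^\beta;\ W_N\leq4w,\ |X_N|\leq L\big]\leq C_L|w|^\beta e^{-c|w|^3}.
\end{equation}
Thus $(X_N,W_N)$ is tight in $\R\times(-\infty,+\infty]$. Let $(X,W)$ be a subsequential limit. By \eqref{e:UI}, the negative part $W_-$ has all moments on each event $|X|\leq L$.

Let $\phi(x,u)$ be bounded and continuous, and vanish for $|x|>L$. The inner integral in \eqref{e:scaled} is then at most $C(1+(W_N)_-^\beta)\mathbf 1(|X_N|\leq L)$ in absolute value. By \eqref{e:UI} we may pass to the limit along the subsequence, and we obtain the right side of \eqref{e:bbp}. In particular, for $\phi$ depending only on $x$,
\begin{equation}\label{e:marg}
\int\phi(x)F(dx,w)=\int_0^\infty\E\big[\phi(X)\,\omega(X,w,u)(w+u-W)_+^\beta\big]du .
\end{equation}
Replacing $\phi$ by $\phi\,e^{V(\cdot,w)}$ gives \eqref{e:abel}.

\emph{Finiteness of $W$.} In \eqref{e:marg} put $u=y/w^2$ and let $w\to+\infty$. With respect to $dy$, the integrand converges to $\phi(X)\mathbf 1(W<\infty)\,a^ay^{a-1}e^{-ay}/\Gamma(a)$. It is dominated by $C|\phi(X)|\,y^{a-1}e^{-ay/2}(1+y+W_-)^\beta$. By (B1) the left side tends to $\E\phi(X)$. Hence $W<\infty$ almost surely.

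\emph{Uniqueness.} The expectation in \eqref{e:abel} is continuous in $v$ and decays rapidly as $v\to+\infty$. Take an integer $n>\beta$. A further fractional integration of order $n-a$ turns the right side of \eqref{e:abel} into an $n$-fold integral, so $F$ determines this expectation. Since $\phi$ is arbitrary, $F$ determines $\E[\phi(X)(v-W)_+^\beta]$ for all $\phi$ and $v$. A fractional integration from $-\infty$, which converges by the moment bound on $W_-$, gives $\E[\phi(X)(v-W)_+^n]$. Differentiating in $v$ gives the law of $(X,W)$. So all subsequential limits coincide, which proves (i). By \eqref{e:marg} the measure in \eqref{e:bbp} has mass one, and (ii) follows. \qed

\subsection{Proof of Theorem \ref{t:beta}(iii)}

The function $E_N$ is $1$-Lipschitz. After moving $h_N$ by less than $1/N$, we may therefore assume that \eqref{e:finitefield} holds for $h=h_N$. Write $h_N^2=\eps\kappa_N$, $\theta_{h_N}=1-\eps w_N^*$ and $\lambda^{\theta_{h_N}}=2+\eps^2X_N^*$.

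We first check that $(X_N^*,w_N^*)$ is tight. The function $w\mapsto X_N^w$ is convex with derivative $-U_N^w$, and $X_N^w\geq X_N$. Therefore
\[
U_N^w\leq\frac{X_N^0-X_N}{w}\quad(w>0),\qquad U_N^w\geq\frac{X_N^w-X_N^0}{|w|}\quad(w<0).
\]
Moreover $w_N^*>w$ if and only if $\theta^2U_N^w>\kappa_N$. By (B1) and \eqref{e:tail}, $w_N^*$ is tight. Then $X_N^*$ is tight because $X_N^w$ is monotone in $w$.

In the scaled variables, with $u=\kappa_N/\theta^2$, equation \eqref{e:finitefield} becomes
\[
\E\,\phi(X_N^*,w_N^*)=\E\int\phi(X_N,w)\,\frac{2u}\theta\,\omega_N(X_N,w,u)\,\eta^{\beta-1}(v-W_N)_+^{\beta-1}\,dw,\qquad v=\frac{w+\theta u}\eta .
\]
Let $\phi$ be continuous with compact support. The map $w\mapsto v$ converges to $w\mapsto w+\kappa$ in $C^1$ on compact sets. So the inner integral has the form $\int G_N(X_N,v)(v-W_N)_+^{\beta-1}dv$, where the $G_N$ are continuous, have a common compact support and converge uniformly. As a function of $(X_N,W_N)$ it converges locally uniformly to a continuous function, also for $\beta<1$, and it is bounded by $C(1+(W_N)_-^\beta)$. By (i) and \eqref{e:UI},
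\[
\E\,\phi(X_N^*,w_N^*)\longrightarrow2\kappa\int_\R\E\big[\phi(X,w)\,\omega(X,w,\kappa)(w+\kappa-W)_+^{\beta-1}\big]dw .
\]
By tightness this is convergence in law. Finally \eqref{e:dual} gives
\[
N^{2/3}\big(2E_N(h_N)-2-h_N^2\big)=X_N^*+\kappa_Nw_N^*/\theta_{h_N},
\]
and \eqref{e:fieldbeta} follows. \qed

\section{Explicit construction of the law of $(X,W)$ for $\beta=1$}\label{s:painleve}

From now on $\beta=1$, so that $V(x,w)=xw/2-w^3/6$. The Abel transform \eqref{e:abel} becomes a multiplication after a Laplace transform in $w$. We therefore need the Laplace transform of $e^VF$. A different Painlev\'e expression for the real spiked law was found by Mo \cite{Mo}, and we do not use it.

Equation \eqref{e:chi} and equation \eqref{e:lax} below are a scalar form of the Jimbo--Miwa Lax pair for Painlev\'e II \cite{JM}. Three known facts suggest this choice. The function $F_1$ is a Painlev\'e II tau function \cite{FW}. Solutions of such Lax pairs satisfy equations of heat type \cite{Sul,Rum}. Integral transforms act as symmetries of these equations \cite{Nag}. We set
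\begin{equation}\label{e:A}
A(\xi)=2^{1/3}\pi\,(\Bi-i\Ai)(2^{-2/3}\xi)\sim\sqrt{2\pi}\,\xi^{-1/4}e^{\xi^{3/2}/3}\qquad(\xi\to\infty,\ 0\leq\arg\xi\leq\pi/2).
\end{equation}

\begin{proposition}\label{p:chi}
The function $\chi$ exists and is unique. It extends to an entire function of $z$, real for real $z$, which satisfies
\begin{equation}\label{e:lax}
\partial_z\chi=2(z-q)\chi'+q'\chi .
\end{equation}
There are constants $x_0\geq1$, $z_0$ and $C$ such that, for $0\leq\arg z\leq\pi/4$,
\begin{align}
|\chi(x,z)/A(x+z^2)-1|&\leq Ce^{-x^{3/2}/2}&&\text{if }x\geq x_0,\label{e:chi1}\\
|\chi(x,z)|&\leq|\chi(x_0,z)|&&\text{if }x\leq x_0\text{ and }|z|\geq z_0.\label{e:chi2}
\end{align}
\end{proposition}

The proof is in Appendix \ref{a:chi}. Put $\Psi=\sqrt{F_2}\,\chi$, and regard it also as a function of $k=z^2/2$ in the half-plane $\Re k\geq0$.

\begin{proposition}\label{p:laplace}
For $x\in\R$ and $\Re k>0$,
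\begin{equation}\label{e:laplace}
\int_\R e^{kw+V(x,w)}F(x,w)\,dw=\Psi\big(x,\sqrt{2k}\big).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:chi1} and \eqref{e:chi2}, $\Psi$ is $O(e^{-c|k|^{3/2}})$ in vertical strips, locally uniformly in $x$. By \eqref{e:chi}, interpolation and \eqref{e:lax}, so are its derivatives. Define
\[
\tilde F(x,w)=\frac{e^{-V(x,w)}}{2\pi i}\int_{\Re k=k_0}e^{-kw}\,\Psi\,dk ,
\]
which does not depend on $k_0\geq0$. By Laplace inversion it suffices to prove that $\tilde F=F$.

\emph{The differential equation.} Differentiating \eqref{e:lax} in $z$, and using \eqref{e:chi} and Painlev\'e II, we find
\begin{align*}
\partial_z^2\chi&=2\chi'+\big[(z-q)^2\big((z+q)^2+x+2q^2\big)+2(z-q)q''+q'^2\big]\chi\\
&=2\chi'+(z^4+xz^2+\cR)\chi .
\end{align*}
Since $F_2'=\cR F_2$, this says that $\partial_x\Psi=k\partial_k^2\Psi+\frac12\partial_k\Psi-(2k^2+xk)\Psi$. Hence $G=e^V\tilde F$ satisfies $G_x+2G_{ww}-(x-w^2)G_w+\frac32wG=0$. Equivalently,
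\[
\cL\tilde F=0,\qquad\cL=\partial_x+2\partial_w^2+(x-w^2)\partial_w .
\]
The operator $\cL$ is the space-time generator of the diffusion in (B3).

\emph{Bounds.} Use the variable $\xi=x+2k$ and the line $\Re\xi=\ell\geq x$. For $x\geq x_0$ and $\Im\xi\geq0$ we have $\Psi=A(\xi)(1+O(e^{-x^{3/2}/2}))$, and the lower half of the line is given by complex conjugation. By \eqref{e:B1},
\[
|\tilde F(x,w)-F_0(\ell,w)|\leq Ce^{-x^{3/2}/2}\,e^{w^3/6-\ell w/2+\ell^{3/2}/3},
\]
where $F_0$ is the same integral with $A$ in place of $\Psi$. We show in Appendix \ref{a:airy} that $F_0$ is bounded for $\ell\geq1$, $w\leq\sqrt\ell$, and tends to $1$ as $\ell\to\infty$, uniformly for $-1\leq w\leq\sqrt\ell$.

If $w\geq\sqrt x$ we choose $\ell=w^2$, and the last exponential equals $1$. If $w\leq\sqrt x$ we choose $\ell=x$, and the error is at most $Ce^{-x^{3/2}/6-V}$. Note that $-V\leq x/2$ for $-1\leq w\leq\sqrt x$. Thus, as $x\to\infty$,
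\begin{equation}\label{e:bounds}
\sup_{w\geq-1}|\tilde F(x,w)-1|\to0,\qquad|\tilde F(x,w)|\leq C+Ce^{-x^{3/2}/6-V(x,w)}\quad(w\leq-1).
\end{equation}
Now let $x$ range over a compact set. The choice $k_0=0$ gives $|\tilde F|\leq Ce^{-V}$, which tends to $0$ as $w\to-\infty$. As $w\to+\infty$ we have $|\tilde F|\leq Ce^{Cw}$. For $x\geq x_0$ this was just shown, and for $x\leq x_0$ it follows from \eqref{e:chi2} with $2k_0=w^2-x_0$.

\emph{Identification.} Start the diffusion $Y$ from $w$ at time $x_*$, and let $\tau$ be its explosion time. On bounded time intervals $Y$ is bounded above by a constant plus twice a Brownian motion. It\^o's formula and the bounds for compact sets of $x$ then give
\begin{equation}\label{e:mart}
\tilde F(x_*,w)=\E\big[\tilde F(x,Y_x);\ \tau>x\big],\qquad x>x_* .
\end{equation}
Let $0\leq\zeta\leq1$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Since $\cL e^{-V}=\frac32we^{-V}$, we have $\cL\big(\zeta(w)e^{-x-V}\big)\leq C(1+|x|)e^{-x/2}$ for $x\geq x_*$. So $m=\zeta(w)e^{-x-V}+C'e^{-x/4}$ is positive and satisfies $\cL m\leq0$ when $C'$ is large. It follows that
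\[
\E\big[e^{-V(x,Y_x)};\ \tau>x,\ Y_x\leq-1\big]\leq e^x\,m(x_*,w).
\]
Let $x\to\infty$ in \eqref{e:mart}. By this bound, \eqref{e:bounds} and (B3), the event $Y_x\leq-1$ contributes $o(1)$. Its complement contributes $\Pr(\tau=\infty)+o(1)$. Hence $\tilde F(x_*,w)=F(x_*,w)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:overlap}(i) and \ref{t:field}]
By \eqref{e:laplace}, the Laplace transform of $e^V\partial_xF=(\partial_x-w/2)(e^VF)$ is $\partial_x\Psi-\frac12\partial_k\Psi$. Take $\phi\geq0$ in \eqref{e:abel}, multiply by $e^{kw}$ with $k>0$, and integrate in $w$. The Abel kernel produces the factor $(2k)^{-1/2}=1/z$. Therefore
\[
\int_\R e^{kv}\,\E\big[\phi(X)e^{V(X,v)}(v-W)_+\big]dv=\int_\R\phi(x)\Big(z\,\partial_x\Psi-\frac12\partial_z\Psi\Big)dx .
\]
By \eqref{e:lax}, the bracket on the right equals $\frac12\sqrt{F_2}\,[2q\chi'+(z\cR-q')\chi]$. Inverting the transform on the line $\Re k=1/2$ gives
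\[
\E\big[\phi(X)(v-W)_+\big]=\int_\R\phi(x)\,\Phi(x,v)\,dx .
\]
The function $\Phi$ is smooth. Hence $\Pr(X\in dx,\,W<v)=\Phi_v(x,v)\,dx$, and $(X,W)$ has density $\Phi_{vv}$.

For $\beta=1$ the last factor in \eqref{e:fieldbeta} is the indicator of $W<w+\kappa$. Put $v=w+\kappa$ and $t=x+\kappa w$. Then $x=t+\kappa^2-\kappa v$ and
\[
2\kappa\,\omega(x,w,\kappa)=\sqrt{2\kappa/\pi}\;e^{\kappa t/2+\kappa^3/3-\kappa v^2/2},
\]
which gives \eqref{e:main}.
\end{proof}

If the indicator of $W<w+\kappa$ is dropped, the total mass in \eqref{e:fieldbeta} becomes $2e^{-\kappa^3/24}\int e^{\kappa x/2}F_1'(x)\,dx$. This is a Laplace transform of the TW density, the form found in \cite{FLD} for the mean number of local extrema. The constraint on $W$ is what singles out the global one.

\section{Positive temperature}\label{s:temp}

\subsection{The free energy}\label{s:free}

Let $0<T<1$ and $h^2=\kappa N^{-1/3}$. Landon and Sosoe \cite[Section 2.3]{LSf} consider the model with the diagonal of the GOE matrix set to zero. They prove that, up to a deterministic centering and an error tending to $0$ in probability, $2N^{-1/3}\log Z_N$ has the law of
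\[
N^{2/3}\min_{y>\lambda_1}\Big[\frac{1-T}T\,(y-2)+\frac{h^2}{TN}\sum_{i=1}^N\frac{n_i^2}{y-\lambda_i}\Big],
\]
where the $\lambda_i$ are GOE eigenvalues and the $n_i$ are independent standard Gaussians. We may take $p_i=n_i^2/|n|^2$. Since $\sum_ip_i/(\lambda^\theta-\lambda_i)=1/\theta$, equation \eqref{e:dual} shows that the minimum equals $\frac{1-T}T(2E_N(\tilde h)-2)$, with $\tilde h^2=h^2|n|^2/(N(1-T))$. The field $\tilde h$ is independent of $(\lambda_i,p_i)$, and $\tilde h^2=h^2/(1-T)+O_P(N^{-5/6})$. By Theorem \ref{t:field}, there are constants $c_N$ such that
\[
\frac{2T}{1-T}\,N^{-1/3}\log Z_N-c_N\ \longrightarrow\ \cE_{\kappa/(1-T)}\qquad\text{in law.}
\]

\subsection{The overlap: proof of Theorem \ref{t:overlap}(ii)}

For $i\geq2$ put $d_i=1/(N(\lambda_1-\lambda_i))$. Let $n,n'$ be independent standard Gaussian vectors in $\R^{N-1}$, and set $\Sigma(n)=\sum d_in_i^2$ and $\delta^2=\sum d_i^2$. The weights in \eqref{e:XW} can be realized as $n_i^2/|n|^2$, and $|n|^2/N=1+O_P(N^{-1/2})$. Hence
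\begin{equation}\label{e:Sigma}
N^{1/3}(\Sigma(n)-1)\longrightarrow W\qquad\text{in law.}
\end{equation}
Given the eigenvalues, $\Sigma(n)-\Sigma(n')$ has second moment $4\delta^2$ and fourth moment at most $C\delta^4$. By the Paley--Zygmund inequality and \eqref{e:Sigma}, $N^{1/3}\delta$ is tight. Then $N^{1/3}(\sum d_i-1)$ is tight as well. So we may work on the event where $\delta\leq N^{-1/4}$, $|\sum d_i-1|\leq N^{-1/4}$ and $\lambda_1-\lambda_3\leq1$.

Use coordinates in the eigenbasis of $\bJ$. Under the Gibbs measure, $(\sigma_i)_{i\geq2}$ has the law of $(\sqrt{Td_i}\,n_i)_{i\geq2}$ reweighted by $D=(1-T\Sigma(n))_+^{-1/2}$. Condition on the eigenvalues. The density of $\Sigma(n)$ is at most $1/(2\sqrt{d_2d_3})\leq N/2$, so $\E D^{3/2}\leq CN$. By Bernstein's inequality, $\Pr(|\Sigma(n)-1|>t)\leq2e^{-c_tN^{1/4}}$ for fixed $t>0$ and large $N$. H\"older's inequality now shows that $D\to(1-T)^{-1/2}$ in $L^1$. The reweighting therefore changes the law by $o(1)$ in total variation, and we may drop it.

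By the symmetry $\sigma\mapsto-\sigma$ we may assume that both samples have a positive first coordinate. Then
\begin{align*}
\langle\sigma,\sigma'\rangle&=\sqrt{(1-T\Sigma(n))(1-T\Sigma(n'))}+T\sum d_in_in_i'\\
&=1-T\,\Sigma\Big(\frac{n-n'}{\sqrt2}\Big)+O_P(N^{-2/3}).
\end{align*}
The vector $(n-n')/\sqrt2$ is standard Gaussian, so \eqref{e:Sigma} completes the proof. \qed

\section{The first gap and the near-extreme density of states}\label{s:gap}

Like \cite{MPS}, we express the GOE with a wall through the Nadal--Majumdar polynomials of the GUE. In place of skew-orthogonal polynomials we use the superposition identity of Forrester and Rains \cite{FR}.

\subsection{Finite size}

Let $n$ be even. Superpose two independent GOE spectra of sizes $n$ and $n+1$, both with weight $e^{-y^2/2}$. By \cite{FR}, the ordered points $y_1>\dots>y_{2n+1}$ have density proportional to
\begin{equation}\label{e:FR}
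\prod_ie^{-y_i^2/2}\;\Delta(y_1,y_3,\dots,y_{2n+1})\,\Delta(y_2,y_4,\dots,y_{2n}),
\end{equation}
where $\Delta$ is the Vandermonde product. Let $\varphi_k$ be the Hermite functions, $c_n=\int\varphi_n>0$, and $\mathcal G(y)=c_n^{-1}\int_{-\infty}^y\varphi_n$. Fix $s$, and let $\psi_0,\dots,\psi_{n-1}$ be the orthonormalization of $\varphi_0,\dots,\varphi_{n-1}$ in $L^2(-\infty,s)$. These are the Nadal--Majumdar wave functions. Define
\[
R_n(y,y')=\sum_{k<n}\psi_k(y)\psi_k(y'),\qquad g_n(y)=\mathcal G(y)-\int_{-\infty}^sR_n(y,y')\,\mathcal G(y')\,dy' .
\]
Then $g_n(-\infty)=0$, $g_n(+\infty)=1$, and $g_n$ is orthogonal to each $\psi_k$ on $(-\infty,s)$.

\begin{proposition}\label{p:super}
The even-numbered points form a GUE spectrum of size $n$, and $\Pr(y_1\leq y\mid y_2\leq s)=g_n(y)$ for $y\geq s$. Given $y_1\leq s$, the mean densities of the even-numbered and odd-numbered points at $y<s$ are
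\begin{align}
\varrho_{\rm even}(y)&=R_n(y,y)-\frac{g_n(y)}{g_n(s)}R_n(s,y),\label{e:even}\\
\varrho_{\rm odd}(y)&=\frac{g_n'(y)}{g_n(s)}\Big(1-\int_y^sR_n(s,y')\,dy'\Big)+\int_y^s\partial_yR_n(y,y')\,dy' .\label{e:odd}
\end{align}
\end{proposition}

\begin{proof}
Let $\mathbf u=(g_n,\psi_0,\dots,\psi_{n-1})$. The entries of $\mathbf u'$ span the same space as $\varphi_0,\dots,\varphi_n$. So \eqref{e:FR} is proportional to $\det[\mathbf u'(y_{2i+1})]\det[\psi_k(y_{2j})]$. Integrate each odd variable between its neighbours, with $y_1\leq y$, and add successive rows. The result is
\begin{equation}\label{e:evens}
\det\big[\mathbf u(y),\mathbf u(y_2),\dots,\mathbf u(y_{2n})\big]\,\det[\psi_k(y_{2j})].
\end{equation}
For $y=\infty$ this is proportional to the GUE density, as in \cite{FR}. By Andr\'eief's identity its integral over $y_2\leq s$ is $g_n(y)$, which gives the conditional law of $y_1$.

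Put $\tilde\psi_k=\psi_k-\psi_k(s)g_n/g_n(s)$. For $y=s$, \eqref{e:evens} is proportional to $\det[\tilde\psi_k(y_{2j})]\det[\psi_k(y_{2j})]$. The two families are biorthonormal on $(-\infty,s)$, so the mean density is $\sum_k\tilde\psi_k\psi_k$. This is \eqref{e:even}.

Integrating the even variables instead leaves the product of the determinants of the two families $\big(g_n'/g_n(s),\tilde\psi_k'\big)$ and $\big(1,\int_y^s\psi_k\big)$. Integration by parts shows that these are biorthonormal on $(-\infty,s)$, and \eqref{e:odd} follows in the same way.
\end{proof}

\subsection{The limit of large size: proof of Theorem \ref{t:gap}}

Let $K_n$ be the projection on $\varphi_0,\dots,\varphi_{n-1}$ in $L^2(\R)$, and let $P_s$ be multiplication by the indicator of $(s,\infty)$. The definitions give
\[
(1-K_nP_s)R_n=K_n,\qquad(1-K_nP_s)g_n=b_n,\qquad\text{where }b_n=(1-K_n)\mathcal G .
\]
The derivative $b_n'$ is a combination of $\varphi_0,\dots,\varphi_n$ with integral $1$. The coefficient $\langle b_n',\varphi_k\rangle=-\langle b_n,\varphi_k'\rangle$ vanishes for $k\leq n-2$. For $k=n-1$ it equals $\sqrt{n/2}\,\langle\mathcal G,\varphi_n\rangle=\sqrt{n/2}\,c_n/2$. Since $\varphi_{n-1}$ is odd,
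\[
b_n'=\frac{\varphi_n}{c_n}+\sqrt{\frac n2}\,\frac{c_n}2\,\varphi_{n-1},\qquad c_n\sim2^{3/4}n^{-1/4}.
\]
Now place the wall at $\sqrt{2n}+s/(\sqrt2n^{1/6})$, and write $y=\sqrt{2n}+(s+r)/(\sqrt2n^{1/6})$. We use the Plancherel--Rotach asymptotics, which hold with derivatives and with exponential bounds on right half-lines. They show that $K_n$ converges to the Airy kernel and that $b_n\to1-\int_{s+r}^\infty\Ai$.

As in \cite{FS}, introduce $(\sA u)(r)=\int_0^\infty\Ai(s+r+r')u(r')\,dr'$. Its norm on $L^2(0,\infty)$ is less than $1$, and $\sA^2$ is the Airy kernel. Hence $R_n$ and $g_n$ converge, locally uniformly with their first derivatives, to
\[
R=(1-\sA^2)^{-1}\sA^2,\qquad g=(1-\sA^2)^{-1}(1-\sA)1=(1+\sA)^{-1}1 .
\]
The defining integral equations extend these functions analytically to all real arguments.

Let $\alpha(r)=\Ai(s+r)$. We use the standard identities for the Airy resolvent \cite{TW94} (see also \cite{PS14}). The function $(1-\sA^2)^{-1}\alpha$ is the solution $f$ of \eqref{e:f}, $f(s,0)=q(s)$, and
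\begin{equation}\label{e:TW}
\begin{gathered}
R(r,r')=\int_s^\infty f(t,r)f(t,r')\,dt,\\
(\partial_r+\partial_{r'})R(r,r')=R(r,0)R(0,r')-f(s,r)f(s,r').
\end{gathered}
\end{equation}
Differentiate $g+\sA g=1$ in $r$, integrating by parts, and then in $s$. This gives $(1-\sA)\partial_rg=g(s,0)\alpha$ and $(1+\sA)\partial_sg=\partial_rg$. Since $\sA f=R(\cdot,0)$, we obtain
\begin{equation}\label{e:dg}
\partial_sg=g(s,0)f,\qquad\partial_rg=g(s,0)\big(f+R(r,0)\big).
\end{equation}
The first equation gives $g(s,0)=e^{-\int_s^\infty q}=F_1^2/F_2$, and then shows that $g$ is the function \eqref{e:g}.

Both GOE spectra converge to the process $(\sa_i)$, and they are independent. So Proposition \ref{p:super} gives, for $r\geq0$,
\[
2F_1(s)\Pr(\sa_1>s+r,\ \sa_2\leq s)=F_2(s)\big(1-g(s,r)\big).
\]
By \eqref{e:dg} and \eqref{e:TW}, the density of $\sa_1$ at $s+r$ on the event $\sa_2\leq s$ is $\mathcal J(s,r)$. Differentiating in $s$ with $s+r$ fixed gives the joint density, and integrating over $s$ gives $p_{\rm gap}$.

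Next insert the second identity of \eqref{e:TW} and the second identity of \eqref{e:dg} into the limit of \eqref{e:odd}. For $r<0$ this limit becomes
\[
R(r,r)+f(s,r)\Big(1-\int_r^0\big[f(s,r')+R(r',0)\big]dr'\Big)=R(r,r)+f(s,r)\,\frac{g(s,r)}{g(s,0)} .
\]
The number of points $y_i$ in an interval is at most one more than twice the number of GUE points, so these counts are uniformly integrable. Hence the mean density of $(\sa_i)$ given $\sa_1\leq s$ is the average of the limits of \eqref{e:even} and \eqref{e:odd}. This shows that, for $r>0$, $\mathcal D(s,r)$ is the mean density of points at $s-r$ on the event $\sa_1\leq s$. Differentiating in $s$ with $s-r$ fixed, and integrating over $s$, gives $\rho_{\rm edge}$. \qed

\section{Conclusions and perspectives}\label{s:concl}

The ground state energy in a critical field, the low temperature free energy, the overlap and the critical eigenvector are all governed by one pair $(X,W)$ of near-extreme statistics. For the GOE its density is given by the Painlev\'e II integral \eqref{e:Phi}. Together with Theorem \ref{t:gap}, this provides for the GOE the description sought in \cite{MPS}.

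Several questions remain. We have not extracted tail asymptotics from these formulas, and it would be interesting to match \eqref{e:main} with the large deviations of \cite{FLD,DZ}. We have not treated the first gap of the symplectic ensemble, although Theorem \ref{t:beta} covers $\beta=4$. Finally, the relaxation studied in \cite{FPS} involves exponential sums over the near-extreme eigenvalues, which are not functions of $(X,W)$ alone.

\appendix

\section{Proof of Proposition \ref{p:chi}}\label{a:chi}

We use that $q>0$, that $q\sim\sqrt{-x/2}$ at $-\infty$, and that $q\sim\Ai$ and $q'\sim\Ai'$ at $+\infty$ \cite{HM}. Write \eqref{e:chi} as $\chi''=\cQ\chi$.

\emph{The solution decaying at $-\infty$.} As $x\to-\infty$ we have $\cQ\sim|x|/8$, locally uniformly in $z\in\mathbb C$. On a half-line where $\Re\cQ\geq|x|/10\geq1$, the Lax--Milgram theorem gives a square integrable solution with prescribed boundary value, locally analytic in $z$. The inequality $(|\chi|^2)''\geq2\Re\cQ\,|\chi|^2$ shows that it decays exponentially and spans the decaying solutions. Its derivatives in $x$ and $z$ decay as well.

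Painlev\'e II gives $\partial_z\cQ=2(z-q)\cQ'-4q'\cQ+q'''$. This identity says that $\partial_z\chi-2(z-q)\chi'-q'\chi$ solves \eqref{e:chi} whenever $\chi$ does. For the decaying family it is therefore a multiple of $\chi$, and a factor depending only on $z$ removes it. So the line of decaying solutions is preserved by \eqref{e:lax}. Now \eqref{e:lax} is a linear system for $(\chi,\chi')$ with coefficients polynomial in $z$. It thus has a nonzero solution $\chi$, entire in $z$, that solves \eqref{e:chi} and decays at $-\infty$ for every $z$.

From now on $0\leq\arg z\leq\pi/4$. Then $4\Re\cQ\geq x+3q^2+2q\Re z$. Since $x+3q^2>0$ outside a compact set, $\Re\cQ\geq0$ on $\R$ for $|z|\geq z_0$. For such $z$,
\begin{equation}\label{e:pos}
\Re(\chi'\bar\chi)(x)=\int_{-\infty}^x\big(|\chi'|^2+\Re\cQ\,|\chi|^2\big)>0 ,
\end{equation}
which proves \eqref{e:chi2}.

\emph{Comparison with Airy functions.} Let $x\geq x_0\geq1$ and $\xi=x+z^2$. The functions $A=A(\xi)$ and $A_0=\Ai(2^{-2/3}\xi)$ solve $4A''=\xi A$ and have no zeros in this region. With $\mu(x)=\frac23\Re\xi^{3/2}$ we have
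\[
|A|^2\asymp|\xi|^{-1/2}e^{\mu},\qquad|A_0/A|\asymp e^{-\mu},\qquad\mu'\geq\max\big(\sqrt x,\sqrt{|\xi|/2}\big),\qquad|\xi|\geq\max(1,|z|^2),
\]
with absolute constants. The ratio $\nu=\chi/A$ satisfies $(A^2\nu')'=\frac14(2zq+3q^2)A^2\nu$. Writing $A(t)$ for $A(t+z^2)$, we get
\[
\nu(x)=\gamma_1+\gamma_2\,\frac{(A_0/A)(x)}{(A_0/A)(x_0)}+\int_{x_0}^xK(x,t)\nu(t)\,dt,\qquad
K(x,t)=\frac{2zq(t)+3q(t)^2}4\,A(t)^2\int_t^xA^{-2},
\]
where $\gamma_1,\gamma_2$ are fixed by the Cauchy data at $x_0$. The estimates above give
\[
|\partial_xK(x,t)|\leq Cq(t)\,\mu'(x)\,e^{\mu(t)-\mu(x)},\qquad|K(x,t)|\leq Cq(t).
\]
Put $\gamma=|\gamma_1|+|\gamma_2|$. By Gronwall's inequality $|\nu|\leq C\gamma$. The limit $\nu(\infty)$ exists, and $|\nu(\infty)-\gamma_1|\leq C\gamma\int_{x_0}^\infty q$. Fix $x_0$ so that this is at most $\gamma/16$. Since $q(t)\leq Ce^{-\frac23t^{3/2}}$ and $\mu'\geq\sqrt x$, we have $q(t)e^{\mu(t)-\mu(x)}\leq Ce^{-\frac23x^{3/2}}$ for $t\leq x$. Hence
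\begin{equation}\label{e:nu}
|\nu(x)-\nu(\infty)|+|\xi|^{-1/2}|\nu'(x)|\leq C\gamma\,x\,e^{-\frac23x^{3/2}} .
\end{equation}

\emph{Normalization.} Let $l$, $l_1$ and $l_0$ be the logarithmic derivatives of $\chi$, $A$ and $A_0$ at $x_0$. Then $\gamma_2(l-l_0)=\gamma_1(l_1-l)$. For large $|z|$, both $l_1$ and $-l_0$ equal $\frac12\sqrt\xi\,(1+o(1))$, and $\Re l>0$ by \eqref{e:pos}. So $|l-l_0|\geq|l_0|/2$ and $|l_1-l_0|\leq3|l_0|$, which gives $|\gamma_2|\leq7|\gamma_1|$. Therefore $0<\gamma\leq16|\nu(\infty)|$ for large $|z|$.

By \eqref{e:lax}, $\partial_z\nu=2(z-q)\nu'+(q'-2qA'/A)\nu$. By \eqref{e:nu} this tends to $0$ as $x\to\infty$, locally uniformly in $z$. Thus $\nu(\infty)$ is a nonzero constant, and we normalize it to $1$. Then $\gamma\leq16$ for large $|z|$, and $\gamma$ is bounded for the remaining $z$ by continuity. Now \eqref{e:nu} gives \eqref{e:chi1}. For $z>0$ the equation and the normalization are real, so $\chi$ is real. The sector $-\pi/4\leq\arg z\leq0$ follows by reflection. \qed

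\section{Two Airy integrals}\label{a:airy}

Let $\ell\geq1$. For $t\geq0$ we have $\frac d{dt}\Re(\ell+it)^{3/2}=-\frac32\Im\sqrt{\ell+it}\leq-\frac{3t}{4\sqrt{\ell+t}}$. Together with \eqref{e:A}, this gives
\begin{equation}\label{e:B1}
\int_0^\infty|A(\ell+it)|\,dt\leq Ce^{\ell^{3/2}/3}.
\end{equation}
The function $F_0$ in the proof of Proposition \ref{p:laplace} is
\[
F_0(\ell,w)=\frac1{2\pi}\Im\int_\ell^{\ell+i\infty}e^{w^3/6-\xi w/2}A(\xi)\,d\xi .
\]
We have $A(\xi)=\int e^{\xi v/2-v^3/6}dv$, along a path from $\infty e^{2\pi i/3}$ to $i+\infty$ inside $\Im v\geq1$. Integrating in $\xi$ first, we find
\[
F_0(\ell,w)=\frac1{2\pi i}\int_{\infty e^{-2\pi i/3}}^{\infty e^{2\pi i/3}}\frac{e^{V(\ell,v)-V(\ell,w)}}{v-w}\,dv ,
\]
where the path passes to the right of $w$. Move it into the half-plane $\Re v<w$, collecting the residue $1$. There $e^{\ell(v-w)/2}/(v-w)=-\frac12\int_\ell^\infty e^{\xi(v-w)/2}d\xi$, so
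\[
F_0(\ell,w)=1-2^{-2/3}\int_\ell^\infty e^{w^3/6-\xi w/2}\Ai(2^{-2/3}\xi)\,d\xi .
\]
Put $\xi=y^2$. For $w\leq\sqrt\ell\leq y$ we have $y^3/3+y^2w/2-w^3/6=(y+w)^2(2y-w)/6\geq y(y+w)^2/6$. Hence
\[
0\leq1-F_0(\ell,w)\leq C\int_{\sqrt\ell}^\infty y^{1/2}e^{-y(y+w)^2/6}\,dy .
\]
This is bounded uniformly in $w$: the range $|y+w|\leq|w|/2$ gives a Gaussian integral of order one, and elsewhere $|y+w|\geq y/3$. For $w\geq-1$ it tends to $0$ uniformly as $\ell\to\infty$.

\begin{thebibliography}{99}\small
\bibitem{Baik} Baik, J.: Painlev\'e formulas of the limiting distributions for nonnull complex sample covariance matrices. Duke Math. J. \textbf{133} (2006)
\bibitem{BCLW} Baik, J., Collins-Woodfin, E., Le Doussal, P., Wu, H.: Spherical spin glass model with external field. J. Stat. Phys. \textbf{183}, 31 (2021)
\bibitem{BL} Baik, J., Lee, J.O.: Fluctuations of the free energy of the spherical Sherrington--Kirkpatrick model. J. Stat. Phys. \textbf{165} (2016)
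\bibitem{BW} Bao, Z., Wang, D.: Eigenvector distribution in the critical regime of BBP transition. Probab. Theory Relat. Fields \textbf{182} (2022)
\bibitem{BWZ} Bao, Z., Wang, D., Zhu, Y.: Eigenvector distribution of random matrices under critical finite-rank deformations. arXiv:2605.30779
\bibitem{BG} Biroli, G., Guionnet, A.: Large deviations for the largest eigenvalues and eigenvectors of spiked Gaussian random matrices. Electron. Commun. Probab. \textbf{25} (2020)
\bibitem{BV} Bloemendal, A., Vir\'ag, B.: Limits of spiked random matrices I. Probab. Theory Relat. Fields \textbf{156} (2013)
\bibitem{DZ} Dembo, A., Zeitouni, O.: Matrix optimization under random external fields. J. Stat. Phys. \textbf{159} (2015)
\bibitem{Dieng} Dieng, M.: Distribution functions for edge eigenvalues in orthogonal and symplectic ensembles: Painlev\'e representations. Int. Math. Res. Not. (2005)
\bibitem{DE} Dumitriu, I., Edelman, A.: Matrix models for beta ensembles. J. Math. Phys. \textbf{43} (2002)
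\bibitem{FS} Ferrari, P.L., Spohn, H.: A determinantal formula for the GOE Tracy--Widom distribution. J. Phys. A \textbf{38} (2005)
\bibitem{FR} Forrester, P.J., Rains, E.M.: Interrelationships between orthogonal, unitary and symplectic matrix ensembles. In: Random Matrix Models and Their Applications, MSRI Publ. \textbf{40} (2001)
\bibitem{FW} Forrester, P.J., Witte, N.S.: $\tau$-function evaluation of gap probabilities in orthogonal and symplectic matrix ensembles. Nonlinearity \textbf{15} (2002)
\bibitem{FLD} Fyodorov, Y.V., Le Doussal, P.: Topology trivialization and large deviations for the minimum in the simplest random optimization. J. Stat. Phys. \textbf{154} (2014)
\bibitem{FPS} Fyodorov, Y.V., Perret, A., Schehr, G.: Large time zero temperature dynamics of the spherical $p=2$-spin glass model of finite size. J. Stat. Mech. P11017 (2015)
\bibitem{HM} Hastings, S.P., McLeod, J.B.: A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation. Arch. Ration. Mech. Anal. \textbf{73} (1980)
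\bibitem{JM} Jimbo, M., Miwa, T.: Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II. Physica D \textbf{2} (1981)
\bibitem{Kiv} Kivimae, P.: Critical fluctuations for the spherical Sherrington--Kirkpatrick model in an external field. arXiv:1908.07512
\bibitem{KTJ} Kosterlitz, J.M., Thouless, D.J., Jones, R.C.: Spherical model of a spin-glass. Phys. Rev. Lett. \textbf{36} (1976)
\bibitem{LSo} Landon, B., Sosoe, P.: Fluctuations of the overlap at low temperature in the 2-spin spherical SK model. Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{58} (2022)
\bibitem{LSf} Landon, B., Sosoe, P.: Fluctuations of the 2-spin SSK model with magnetic field. arXiv:2009.12514
\bibitem{MPS} Mays, A., Ponsaing, A., Schehr, G.: Tracy--Widom distributions for the Gaussian orthogonal and symplectic ensembles revisited: a skew-orthogonal polynomials approach. arXiv:2007.14597
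\bibitem{Mo} Mo, M.Y.: Rank 1 real Wishart spiked model. Commun. Pure Appl. Math. \textbf{65} (2012)
\bibitem{MG} Monthus, C., Garel, T.: Typical versus averaged overlap distribution in spin glasses: evidence for droplet scaling theory. Phys. Rev. B \textbf{88}, 134204 (2013)
\bibitem{NM} Nadal, C., Majumdar, S.N.: A simple derivation of the Tracy--Widom distribution of the maximal eigenvalue of a Gaussian unitary random matrix. J. Stat. Mech. P04001 (2011)
\bibitem{Nag} Nagoya, H.: Realizations of affine Weyl group symmetries on the quantum Painlev\'e equations by fractional calculus. Lett. Math. Phys. \textbf{102} (2012)
\bibitem{PS14} Perret, A., Schehr, G.: Near-extreme eigenvalues and the first gap of Hermitian random matrices. J. Stat. Phys. \textbf{156} (2014)
\bibitem{PS15} Perret, A., Schehr, G.: The density of eigenvalues seen from the soft edge of random matrices in the Gaussian $\beta$-ensembles. Acta Phys. Pol. B \textbf{46} (2015)
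\bibitem{Rum} Rumanov, I.: Painlev\'e representation of Tracy--Widom$_\beta$ distribution for $\beta=6$. Commun. Math. Phys. \textbf{342} (2016)
\bibitem{Sul} Suleimanov, B.I.: The Hamilton property of Painlev\'e equations and the method of isomonodromic deformations. Differ. Equ. \textbf{30} (1994)
\bibitem{TW94} Tracy, C.A., Widom, H.: Level-spacing distributions and the Airy kernel. Commun. Math. Phys. \textbf{159} (1994)
\bibitem{TW96} Tracy, C.A., Widom, H.: On orthogonal and symplectic matrix ensembles. Commun. Math. Phys. \textbf{177} (1996)
\bibitem{WBF} Witte, N.S., Bornemann, F., Forrester, P.J.: Joint distribution of the first and second eigenvalues at the soft edge of unitary ensembles. Nonlinearity \textbf{26} (2013)
\end{thebibliography}

\end{document}
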